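\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{geometry}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hecke}{\mathfrak{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\lInd}{\overline{\operatorname{Ind}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\colim}{colim}

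\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Coherent actions of Hecke monoids on rational modules for quantum Borel subgroups and on their derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that idempotent comonads which satisfy the braid relations of a Coxeter group, up to unspecified isomorphisms, extend uniquely to a fully coherent action of the Bruhat-ordered Hecke monoid. For every symmetrisable Kac--Moody type, every field and every quantum parameter, we obtain a faithful action of the Hecke monoid on the rational modules for the quantum Borel subgroup, and on their derived $\infty$-category. We also construct an action on the derived category of the quantised Borel--Schur algebra $S^-_{\alpha,\beta}(n,r)$ and compute its kernel. This action is faithful exactly when $r\ge n-1$.
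\end{abstract}

\section{Introduction}

To categorify an action of a monoid is to replace its operators by functors. If these satisfy the relations of the monoid up to some isomorphisms, one speaks of a weak action. In a genuine action the isomorphisms are specified and obey an associativity law, and on an $\infty$-category they obey an infinite hierarchy of such laws. The passage from weak to genuine actions usually requires separate work. For braid monoids, for instance, one has to check a relation for each finite parabolic subgroup of rank three \cite{deligne,ggm}.

The Demazure operators \cite{demazure} define an action of the Hecke monoid $\hecke(W)$ of a Weyl group $W$ on the character ring of a Borel subgroup $B$. They come from functors $F_i$ on $B$-modules, given by induction to a minimal parabolic subgroup followed by restriction. Braid relations for such functors are classical, see for example \cite{joseph}. Arkhipov and Kanstrup \cite{ak1} organised the derived functors into a weak action by idempotent comonads, which they called Demazure descent data. They pointed out, on the basis of \cite{apw}, that quantum groups of finite type give such data too. For algebraic groups they also related these data to convolution of quasi-coherent sheaves \cite{ak2}.

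Santana and Yudin \cite{sy} obtained a genuine action in the quantum case, for the two-parameter quantum general linear group. They proved that $\hecke(\Sigma_n)$ acts on the abelian category of rational modules for the Borel subgroup, and on the modules for the Borel--Schur algebras. Their proof constructs the isomorphisms explicitly and verifies the ten families of diagrams of Yudin's coherent presentation of $\hecke(\Sigma_n)$ \cite{yudin}. The extension to derived categories, which is needed to recover the Demazure operators, is announced there for a later paper.

We strengthen the theorem of \cite{sy} in three ways. First, we show that no coherence diagram ever has to be checked. For an arbitrary Coxeter group, idempotent comonads on a category or $\infty$-category which satisfy the braid relations weakly extend to a coherent action of $\hecke(W)$. The extension is unique once we require compatibility with the Bruhat order (Theorem~\ref{coherence}). In particular, all Demazure descent data come from genuine actions.

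Secondly, we construct the action for the quantum Borel subgroup of any symmetrisable Kac--Moody type, over any field and for any value of the parameter, both on rational modules and on their derived $\infty$-category (Theorem~\ref{main}). The action is faithful and categorifies the Demazure operators. Moreover, there is exactly one morphism $F_w\to F_u$ compatible with the counits if $u\le w$, and none otherwise. The action of \cite{sy} is the abelian case for $\gl_n$ (Corollary~\ref{typeA}).

Thirdly, we obtain the derived action for the Borel--Schur algebra $S^-_{\alpha,\beta}(n,r)$, and determine exactly which elements of the monoid act by isomorphic functors (Theorem~\ref{kernel}).

The work closest in spirit to the first result is that of Tao and Travkin \cite{tt}. They use contractibility of certain categories of words to recover a Kac--Moody Hecke category from all its parabolic subcategories of finite type. In our setting the counits allow a reduction to properties in rank at most two. The combinatorial input comes from the subword complexes of Knutson and Miller \cite{km}. For the second result we use Kashiwara's theorems on Demazure crystals \cite{kashiwara} in the way introduced, in finite type, by Ryom-Hansen \cite{rh}; see also Woodcock \cite{woodcock}.

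Section~\ref{actions} contains the definitions concerning actions and the statement of the coherence theorem, whose proof occupies Section~\ref{words}. In Section~\ref{quantisation} we collect what we need on quantum groups and induction. The action is constructed in Section~\ref{construction}. Section~\ref{schur} treats the general linear group and the Borel--Schur algebras, and Section~\ref{examples} gives examples.

\section{Actions of Hecke monoids}\label{actions}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\le$ be its Bruhat order. For $s\ne t$ in $S$ such that $st$ has finite order $m_{st}$, we write $\bb_{st}$ for the word $sts\cdots$ with $m_{st}$ letters. The \emph{Hecke monoid} $\hecke(W)$ is the set $W$ with the associative product determined by
\[
s*w=\max(w,sw),\qquad w*s=\max(w,ws).
\]
It is presented by the relations $s*s=s$ and the braid relations. Denote by $p(\ba)$ the product in $\hecke(W)$ of a word $\ba$ in the alphabet $S$. By \cite[Section~3]{km},
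\begin{equation}\label{subword}
w\le p(\ba)\iff\text{some subword of $\ba$ is a reduced expression of $w$.}
\end{equation}
Hence $*$ is monotone in both variables. We get a strict monoidal category $\cB$, with set of objects $W$, tensor product $*$, and a single arrow $w\to u$ whenever $u\le w$.

We use $\infty$-categories as in \cite{htt,ha}; ordinary categories are a special case. Monoidal functors are strong, tensor products in an abstract monoidal $\infty$-category are written by juxtaposition, and the unit object is $\unit$.

An \emph{action} of $\hecke(W)$ on $\cC$ is a monoidal functor from the discrete monoid $\hecke(W)$ to $\End(\cC)$. For an ordinary category this amounts to functors $F_w$ with associative and unital isomorphisms $F_uF_w\to F_{u*w}$, as in \cite{sy}. An \emph{ordered action} is a monoidal functor $\cB\to\End(\cC)$. Forgetting the arrows of $\cB$ turns an ordered action into an action.

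Let $\cM$ be a monoidal $\infty$-category, and let $\epsilon_s\colon F_s\to\unit$, $s\in S$, be morphisms in $\cM$. For $\ba=s_1\cdots s_l$ put $F_\ba=F_{s_1}\cdots F_{s_l}$. We call $(\epsilon_s)$ a \emph{Demazure family} if
\begin{enumerate}[(D1)]
\item $\epsilon_sF_s$ and $F_s\epsilon_s$ are invertible for every $s$;
\item the objects $F_{\bb_{st}}$ and $F_{\bb_{ts}}$ are isomorphic whenever $m_{st}<\infty$.
\end{enumerate}
No isomorphism is chosen in (D2). When $\cM=\End(\cC)$, condition (D1) says that $F_s$ is an idempotent comonad with counit $\epsilon_s$.

\begin{proposition}\label{local}
In the presence of {\rm (D1)}, condition {\rm (D2)} is equivalent to
\begin{enumerate}
\item[{\rm (D3)}] $\epsilon_tF_{\bb_{st}}$ is invertible for every ordered pair $s\neq t$ with $m_{st}<\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work in the homotopy category. Call $Z$ \emph{$s$-local} if $\epsilon_sZ$ is invertible. By (D1), every object isomorphic to one of the form $F_sY$ is $s$-local. So (D2) implies (D3).

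By (D1) again, $Y\mapsto F_sY$ is a coreflection onto the $s$-local objects. Thus $\Hom(Z,F_sY)\to\Hom(Z,Y)$ is bijective when $Z$ is $s$-local. If $Z$ is both $s$-local and $t$-local, we get natural bijections
\[
\Hom(Z,F_{\bb_{st}})\cong\Hom(Z,\unit)\cong\Hom(Z,F_{\bb_{ts}}).
\]
Under (D3) both $F_{\bb_{st}}$ and $F_{\bb_{ts}}$ are $s$-local and $t$-local, so they are isomorphic by the Yoneda lemma.
\end{proof}

\begin{theorem}\label{coherence}
For every monoidal $\infty$-category $\cM$, the functor
\[
\Fun^{\otimes}(\cB,\cM)\to\prod_{s\in S}\cM_{/\unit},\qquad \Phi\mapsto\bigl(\Phi(s\to1)\bigr)_{s\in S},
\]
is fully faithful, and its essential image consists of the Demazure families. In particular, the space of extensions of a Demazure family to a monoidal functor on $\cB$ is contractible.
\end{theorem}

We prove this in the next section. Invertibility of a natural transformation is tested on objects, so Proposition~\ref{local} gives the following consequence.

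\begin{corollary}\label{strictify}
Let $\cC$ be a category or an $\infty$-category. Suppose that the natural transformations $\epsilon_s\colon F_s\to\Id_\cC$ induce a Demazure family of endofunctors of the homotopy category of $\cC$. Then they extend uniquely to an ordered action of $\hecke(W)$ on $\cC$. This applies to all Demazure descent data in the sense of \cite{ak1}.
\end{corollary}

\section{Subwords and coherence}\label{words}

For a word $\ba$ and a set $K$ of its positions, let $\ba_K$ be the corresponding subword. Let $\cW$ be the category whose objects are the words in $S$, and whose arrows $\ba\to\bb$ are the sets $K$ with $\ba_K=\bb$. So an arrow deletes letters. Concatenation makes $\cW$ a strict monoidal category, and by \eqref{subword} the map $p$ is a strict monoidal functor $\cW\to\cB$. Write $\cW_w$ for the full subcategory of words with $p(\ba)=w$, and put
\[
P(\ba,w)=\{\,K\mid p(\ba_K)=w\,\},
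\]
ordered by inclusion. A category is called contractible if its nerve is weakly contractible.

The first proposition follows from the fact that subword complexes are balls or spheres \cite{km}; compare \cite{dhm}. We include a direct proof.

\begin{proposition}\label{contractible}
If $w\le p(\ba)$, then $P(\ba,w)$ is contractible.
\end{proposition}
\begin{proof}
By \eqref{subword}, $P(\ba,w)$ is non-empty exactly when $w\le p(\ba)$. We use induction on the length of $\ba$, the empty word being trivial. Let $\ba=s\ba'$.

If $sw>w$, no subword with product $w$ can begin with $s$. Then $P(\ba,w)=P(\ba',w)$, and the induction hypothesis applies.

Suppose $sw<w$. Adding the first position is an order-preserving map of $P(\ba,w)$ to itself which lies above the identity. It is therefore a homotopy equivalence onto the subposet of sets containing the first position. This subposet is isomorphic to
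\[
Q=P(\ba',w)\cup P(\ba',sw).
\]
For $L\in Q$, the elements of $P(\ba',sw)$ contained in $L$ form the poset $P(\ba'_L,sw)$, which is contractible by induction. By Quillen's fibre lemma \cite[Proposition~1.6]{quillen}, the inclusion $P(\ba',sw)\subseteq Q$ is a homotopy equivalence. So $P(\ba',sw)$ is non-empty, and hence contractible by induction.
\end{proof}

We now show that $p$ is a localisation. The last part of the argument is the standard one for smooth or proper functors with contractible fibres, see \cite[Section~7.1]{cisinski}.

\begin{proposition}\label{localisation}
The categories $\cW_w$ are contractible. For every $\infty$-category $\cE$, composition with $p$ identifies $\Fun(\cB,\cE)$ with the full subcategory of $\Fun(\cW,\cE)$ of functors that invert the arrows of every $\cW_w$.
\end{proposition}
\begin{proof}
Let $\cW_{\ge w}$ be the full subcategory of words with $p(\ba)\ge w$, and fix $\bc\in\cW_w$. The deletions $\ba\leftarrow\ba\bc\to\bc$ are natural in $\ba\in\cW_{\ge w}$. They connect the identity functor to a constant one, so $\cW_{\ge w}$ is contractible.

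For $\ba\in\cW_{\ge w}$, the category of arrows from $\ba$ to objects of $\cW_w$ is $P(\ba,w)^{\mathrm{op}}$. By Proposition~\ref{contractible} and \cite[Theorem~4.1.3.1]{htt}, the inclusion $\cW_w\subseteq\cW_{\ge w}$ is cofinal. In particular $\cW_w$ is contractible.

Since $p$ is surjective on objects, we may use the Yoneda embedding to assume that $\cE$ has colimits. The left Kan extension of $G\colon\cW\to\cE$ along $p$ is
\[
(p_!G)(w)=\colim_{\cW_{\ge w}}G\simeq\colim_{\cW_w}G.
\]
Suppose $G$ inverts the arrows of each $\cW_w$. As $\cW_w$ is contractible, each $G(\ba)$ with $\ba\in\cW_w$ maps to this colimit by an equivalence. So the unit $G\to p^*p_!G$ is invertible. Taking $G=p^*H$, the triangle identity and the surjectivity of $p$ show that the counit $p_!p^*H\to H$ is invertible for every $H$. The claim follows.
\end{proof}

\begin{proposition}\label{inverts}
Let $G\colon\cW\to\cM$ be a monoidal functor such that the morphisms $\epsilon_s=G(s\to\emptyset)$ form a Demazure family. Then $G$ inverts the arrows of every $\cW_w$.
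\end{proposition}
\begin{proof}
By (D1), (D2) and the presentation of $\hecke(W)$, the isomorphism class of $G(\ba)$ depends only on $p(\ba)$. If $s*p(\ba)=p(\ba)$, then $G(\ba)\cong F_sG(\ba)$ is $s$-local. Arguing in the same way on the right, we see that
\begin{equation}\label{ends}
\text{$G$ inverts $s\ba\to\ba$ if $s*p(\ba)=p(\ba)$, \ and inverts $\ba s\to\ba$ if $p(\ba)*s=p(\ba)$.}
\end{equation}

Now consider an arrow $\ba\to\ba_K$ of $\cW_w$. We use induction on the length of $\ba$. Write $\ba=s\ba'$, so that $sw<w$. Let $\bb$ be the subword of $\ba'$ given by $K$ without the first position. Our arrow is either $s\ba'\to s\bb$, or this arrow followed by a deletion $s\bb\to\bb$ covered by \eqref{ends}. So it suffices to treat $s\ba'\to s\bb$.

Both $p(\ba')$ and $p(\bb)$ lie in $\{w,sw\}$. If they are equal, the induction hypothesis applies to $\ba'\to\bb$. Otherwise $p(\ba')=w$ and $p(\bb)=sw$. Call $L\in P(\ba',sw)$ \emph{good} if $G$ inverts $s\ba'\to s\ba'_L$. For $L\subseteq L'$ in $P(\ba',sw)$, the arrow $\ba'_{L'}\to\ba'_L$ is inverted by induction. Hence $L$ is good if and only if $L'$ is. The poset $P(\ba',sw)$ is connected by Proposition~\ref{contractible}, so we only need one good element.

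Choose a subword of $\ba'$ that is a reduced expression of $w$. By the exchange condition it has the form $\bx t\by$, where $s\bx$ and $\bx t$ are reduced expressions of the same element, and $\bx\by$ is a reduced expression of $sw$. In
\[
s\ba'\to s\bx t\by\to s\bx\by
\]
the first arrow is inverted by induction. The second is inverted by \eqref{ends}, because $p(s\bx)*t=p(s\bx)$. So the set of positions of $\bx\by$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coherence}]
The category $\cW$ is free on the arrows $s\to\emptyset$, in the sense that evaluation on them is an equivalence
\begin{equation}\label{free}
\Fun^{\otimes}(\cW,\cM)\simeq\prod_{s\in S}\cM_{/\unit}.
\end{equation}
For ordinary $\cM$ this is immediate. In general, consider the operad with set of colours $S$ whose only non-identity operations are one nullary operation of each colour. It is a coproduct of copies of $\mathbb{E}_0$, so its algebras in $\cM^{\mathrm{op}}$ are the families of objects under $\unit$ \cite[Proposition~2.1.3.9 and Section~2.2.3]{ha}. Its monoidal envelope over the associative operad has words as objects, and order-preserving, colour-preserving injections as arrows. That is, the envelope is $\cW^{\mathrm{op}}$. Thus \eqref{free} is the universal property of the envelope \cite[Proposition~2.2.4.9]{ha}.

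The class of arrows lying in some $\cW_w$ is stable under concatenation with words on either side. By \cite[Proposition~4.1.7.4]{ha}, the localisation of $\cW$ at this class is monoidal, and monoidal functors out of it form the full subcategory of monoidal functors on $\cW$ that invert the class. The monoidal functor from this localisation to $\cB$ induced by $p$ is an equivalence, by Proposition~\ref{localisation}. So the functor in the theorem is fully faithful. Its essential image contains all Demazure families by Proposition~\ref{inverts}. Conversely, the arrows $s\to 1$ form a Demazure family in $\cB$, and so do their images under any monoidal functor.
\end{proof}

\begin{remark}
For an ordinary category the action is explicit. Choose a reduced expression $\mathbf{w}$ for each $w$ and put $F_w=F_{\mathbf{w}}$. The isomorphism $F_uF_w\to F_{u*w}$ is obtained by following any zigzag of deletions in $\cW_{u*w}$ from $\mathbf{u}\mathbf{w}$ to the chosen expression of $u*w$. The result does not depend on the zigzag, since $\cW_{u*w}$ is simply connected.
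\end{remark}

\section{Quantisation and induction}\label{quantisation}

Fix a field $\K$, an element $q\in\K^*$, and a root datum in the sense of \cite{lusztig}, of any symmetrisable type. It has a finite index set $I$, a weight lattice $X$, simple roots $\alpha_i$ and simple coroots $h_i$. We assume that the $\alpha_i$ are linearly independent, and likewise the $h_i$. From now on $W$ is the Weyl group, and we use $i$ in place of $s_i$ in subscripts.

Let $\dot U$ be the integral form of the modified quantised enveloping algebra, specialised to $\K$ at $q$. It is generated by the divided powers $e_i^{(a)}1_\zeta$ and $f_i^{(a)}1_\zeta$, with $\zeta\in X$. We write $U^{\pm}$ for the specialised positive and negative parts, and use the comultiplication of \cite{lusztig}.

For $J\subseteq I$, let $\dot U_J$ be generated by the $f_i^{(a)}1_\zeta$, $i\in I$, and the $e_j^{(a)}1_\zeta$, $j\in J$. Let $\cC_J$ be the category of unital $\dot U_J$-modules that are unions of finite dimensional submodules. It is the category of comodules for the Hopf algebra $\cO_J$ of matrix coefficients of these modules. We call $\cC=\cC_\emptyset$ the category of \emph{rational modules for the quantum negative Borel subgroup}. Its simple objects are the one-dimensional modules $\K_\zeta$, and $\K_\zeta\otimes-$ just shifts the weights. We abbreviate $\{i\}$ to $i$.

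Restriction $\cC_i\to\cC$ has a right adjoint $\Ind_i$, whose derived functors commute with filtered colimits. We have the tensor identity \cite[Proposition~1.3]{donkin}
\begin{equation}\label{tensor}
R^j\Ind_i(M\otimes N)\cong R^j\Ind_i(M)\otimes N,\qquad M\in\cC,\ N\in\cC_i,
\end{equation}
which is compatible with the counits for $j=0$. It holds with $N$ on either side, since the antipodes are bijective.

Let $\lInd_i$ be the analogous functor for the root datum obtained by keeping $X$ and discarding all indices except $i$. On modules with weights in a fixed coset of $\Z\alpha_i$, this is induction for quantum $\gl_2$. The following facts are standard, see \cite[Section~4]{apw} and \cite[Section~3]{donkin}.
\begin{enumerate}[(R1)]
\item The functors $R^j\lInd_i$ preserve finite dimensional modules, and vanish for $j\ge2$.
\item If $m=\langle h_i,\gamma\rangle\ge0$, then $R^1\lInd_i\K_\gamma=0$. The module $\nabla_i(\gamma)=\lInd_i\K_\gamma$ is the contravariant dual of the rank one Weyl module, with weights $\gamma,\gamma-\alpha_i,\dots,\gamma-m\alpha_i$. The counit is the projection onto its highest weight space.
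\item For finite dimensional $M$ we have $\sum_j(-1)^j\ch R^j\lInd_iM=\pi_i(\ch M)$, where $\pi_i$ is the Demazure operator $x^\gamma\mapsto(x^\gamma-x^{s_i\gamma-\alpha_i})/(1-x^{-\alpha_i})$ on $\Z[X]$.
\end{enumerate}

For dominant $\lambda$, let $V(\lambda)$ be the specialisation of the integral form of the integrable highest weight module. Its graded dual has two module structures that we will use. The anti-automorphism that exchanges $e_i$ and $f_i$ and fixes each $1_\zeta$ gives the contravariant dual $H(\lambda)$, of highest weight $\lambda$. The anti-automorphism $\sigma$ that fixes $e_i$ and $f_i$ and sends $1_\zeta$ to $1_{-\zeta}$ gives a module $N(\lambda)$ of lowest weight $-\lambda$.

The module $N(\lambda)$ lies in $\cC_i$ for every $i$. Indeed, $\dot U_i$ never increases the coefficient of $\alpha_j$ in a weight if $j\ne i$. Only finitely many weights of $N(\lambda)$ have these coefficients below given bounds, because the set of weights is $s_i$-stable.

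Modules of the following kind were used as substitutes for projectives or injectives in \cite{joseph,rh}.

\begin{proposition}\label{injectives}
Every injective object of $\cC$ is a direct sum of increasing unions of modules $\K_\lambda\otimes N(\mu)$ with $\lambda$ and $\mu$ dominant.
\end{proposition}
\begin{proof}
Let $E_\zeta$ be the graded dual of $U^-$, with action $(y\phi)(y')=\phi(\sigma(y)y')$, and with the dual of $1$ in weight $\zeta$. It represents the functor $M\mapsto (M_\zeta)^*$, so it is the injective hull of $\K_\zeta$. Every injective is a direct sum of such hulls.

The surjection $U^-\to V(\mu)$ dualises to an embedding $\K_{\zeta+\mu}\otimes N(\mu)\to E_\zeta$. Before specialisation, the kernel of this surjection is the integral part of the left ideal generated by the $f_i^{\langle h_i,\mu\rangle+1}$. Choose $\mu_0$ with all $\langle h_i,\mu_0\rangle>0$ and let $\mu=m\mu_0$. As $m$ grows, the kernels decrease, and they eventually vanish in each degree. So the images in $E_\zeta$ increase and exhaust it. Finally, $\zeta+m\mu_0$ is dominant for large $m$.
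\end{proof}

\begin{proposition}\label{levi}
For $M\in\cC$ and $j\ge 0$, the canonical map $R^j\Ind_iM\to R^j\lInd_iM$ is bijective.
\end{proposition}
\begin{proof}
Consider the $\dot U_i$-module $\widetilde M=\bigoplus_\zeta\Hom_{\dot U_\emptyset}(\dot U_i1_\zeta,M)$. By the triangular decomposition, $\dot U_i1_\zeta$ is free over $U^-$ on the elements $e_i^{(a)}1_\zeta$. Hence $\widetilde M_\zeta=\prod_{a\ge0}M_{\zeta+a\alpha_i}$, and the same construction in rank one gives the same space. Thus $\Ind_iM\subseteq\lInd_iM$ are the locally finite parts of $\widetilde M$ for $\dot U_i$ and for the rank one algebra, respectively.

Both lie in the span $\Gamma M$ of the weight vectors killed by $e_i^{(a)}$ and $f_i^{(a)}$ for all large $a$. The rank one commutation relations show that $\Gamma M$ is stable under $e_i^{(b)}$ and $f_i^{(b)}$. For $k\ne i$, the element $f_k^{(b)}$ commutes with $e_i^{(a)}$. Also, for large $a$, the product $f_i^{(a)}f_k^{(b)}$ is an integral combination of the $f_i^{(a-c)}f_k^{(b)}f_i^{(c)}$ with $c\ge a+b\langle h_i,\alpha_k\rangle$, by \cite[Corollary~7.1.7]{lusztig}. So $\Gamma M$ is a $\dot U_i$-submodule.

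A weight vector $\phi\in\Gamma M$ vanishes on $e_i^{(a)}1_\zeta$ for large $a$. It therefore lies in $\Gamma M'$ for some finite dimensional submodule $M'\subseteq M$. The weight spaces of $\Gamma M'$ are finite dimensional. Its weights form an $s_i$-stable set of elements $\gamma-a\alpha_i$, with $\gamma$ a weight of $M'$ and $a\ge0$, so there are finitely many of them. Hence $\Gamma M$ is locally finite over $\dot U_i$, which proves the case $j=0$.

By (R2) and the tensor identity in rank one, the modules in Proposition~\ref{injectives} are acyclic for $\lInd_i$. So an injective resolution of $M$ in $\cC$ computes both derived functors.
\end{proof}

By (R2) for $\gamma=0$ and \eqref{tensor}, every $N\in\cC_i$ is acyclic for $\Ind_i$, and the unit $N\to\Ind_iN$ is invertible. So $\cC_i$ is a full coreflective subcategory of $\cC$. We denote the coreflector, which is $\Ind_i$ followed by restriction, by $F_i$, and its counit by $\epsilon_i\colon F_i\to\Id$.

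We end this section with Kashiwara's results. Let $B(\lambda)$ be the crystal that indexes the global basis of $V(\lambda)$. For each $i$ it is a disjoint union of $i$-strings.

\begin{theorem}[{\cite[Section~3]{kashiwara}}]\label{crystal}
For dominant $\lambda$ there are finite subsets $B_w(\lambda)\subseteq B(\lambda)$, $w\in W$, with the following properties.
\begin{enumerate}[i)]
\item $B_1(\lambda)$ consists of the highest element, and $B_{s_i*w}(\lambda)$ is the union of the $i$-strings that meet $B_w(\lambda)$.
\item An $i$-string that meets $B_w(\lambda)$ is either contained in it or meets it only in the highest element of the string.
\item The span $V_w(\lambda)$ of the basis elements indexed by $B_w(\lambda)$ is stable under $U^+$, and also under the $f_i^{(a)}$ if $s_iw<w$.
\item Fix $i$, and let $V^l$ be spanned by the basis elements on $i$-strings with at least $l$ elements. Then $V^l$ is stable under the $e_i^{(a)}$ and $f_i^{(a)}$. Each string with $l$ elements spans a rank one Weyl module in $V^l/V^{l+1}$.
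\end{enumerate}
\end{theorem}

Kashiwara works with generic parameter. Since all these subspaces are spanned by parts of the global basis, the statements hold integrally and hence over $\K$; compare \cite[Section~3]{rh}.

Let $H_w(\lambda)\in\cC$ be the quotient of $H(\lambda)$ dual to $V_w(\lambda)$. Then $H_1(\lambda)=\K_\lambda$, and $H_w(\lambda)\in\cC_i$ if $s_iw<w$. Each weight $u\lambda$ occurs once in $B(\lambda)$, at one end of an $i$-string whose other end has weight $s_iu\lambda$. So i) and induction on the length of $w$ give:
\begin{equation}\label{extremal}
\text{the weights of $H_w(\lambda)$ in $W\lambda$ are the $u\lambda$ with $u\le w$.}
\end{equation}

\section{The construction of the action}\label{construction}

In finite type the next proposition is due to Ryom-Hansen \cite[Section~5]{rh}, and we follow his argument.

\begin{proposition}\label{step}
For dominant $\lambda$, the module $H_w(\lambda)$ is $F_i$-acyclic and $F_iH_w(\lambda)\cong H_{s_i*w}(\lambda)$. Under this isomorphism $\epsilon_i$ is the natural surjection $H_{s_i*w}(\lambda)\to H_w(\lambda)$.
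\end{proposition}
\begin{proof}
Since $H_{s_i*w}(\lambda)\in\cC_i$, the surjection induces a map $H_{s_i*w}(\lambda)\to R\Ind_iH_w(\lambda)$. We must show that it is a quasi-isomorphism. By Proposition~\ref{levi} we may replace $\Ind_i$ by $\lInd_i$.

Intersect $V_w(\lambda)\subseteq V_{s_i*w}(\lambda)$ with the filtration $V^l$, and dualise. By Theorem~\ref{crystal}, the surjection becomes a map of finitely filtered modules, and the filtration of its source is stable under the whole rank one algebra. Its graded pieces are direct sums of identity maps $\nabla_i(\gamma)\to\nabla_i(\gamma)$ and of projections $\nabla_i(\gamma)\to\K_\gamma$. For the former the induced map is a quasi-isomorphism by the tensor identity, and for the latter by (R2). The five lemma completes the proof.
\end{proof}

\begin{proposition}\label{key}
Let $E\in\cC$ be injective, $\ba$ a word, and $i\in I$. Then $F_\ba E$ is $F_i$-acyclic. The map $\epsilon_i\colon F_iF_\ba E\to F_\ba E$ is surjective, and it is bijective if $s_i*p(\ba)=p(\ba)$.
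\end{proposition}
\begin{proof}
Each of these properties of $E$ passes to direct sums and increasing unions. By Proposition~\ref{injectives} it is enough to verify them for $\K_\lambda\otimes N(\mu)$. By \eqref{tensor} and Proposition~\ref{step},
\[
F_\ba\bigl(\K_\lambda\otimes N(\mu)\bigr)\cong H_{p(\ba)}(\lambda)\otimes N(\mu).
\]
This module is $F_i$-acyclic, and $\epsilon_i$ is the surjection $H_{s_i*p(\ba)}(\lambda)\to H_{p(\ba)}(\lambda)$ tensored with $N(\mu)$.
\end{proof}

Let $\cD^+(\cC)$ be the bounded below derived $\infty$-category. We use the dual of \cite[Theorem~1.3.3.2]{ha}: taking right derived functors is a fully faithful embedding of the category of left exact endofunctors of $\cC$ into $\End(\cD^+(\cC))$. In particular we have natural transformations $\epsilon_i\colon RF_i\to\Id$.

\begin{theorem}\label{main}
For every root datum of symmetrisable type as above, every field $\K$ and every $q\in\K^*$, the following hold.
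\begin{enumerate}[i)]
\item The families $(F_i,\epsilon_i)$ and $(RF_i,\epsilon_i)$ extend uniquely to ordered actions of $\hecke(W)$ on $\cC$ and on $\cD^+(\cC)$. If $w$ acts on $\cC$ by $F_w$, then it acts on $\cD^+(\cC)$ by the right derived functor $RF_w$.
\item The induced functors $\cB\to\End(\cC)_{/\Id}$ and $\cB\to\End(\cD^+(\cC))_{/\Id}$ are fully faithful. That is, the space of morphisms $F_w\to F_u$, or $RF_w\to RF_u$, compatible with the counits is contractible if $u\le w$ and empty otherwise.
\item Both actions are faithful: the functors $F_w$ are pairwise non-isomorphic, and so are the $RF_w$.
\item The derived action preserves the complexes with finite dimensional total cohomology. On their Grothendieck group $\Z[X]$ it is the action by Demazure operators.
\end{enumerate}
\end{theorem}
\begin{proof}
i) By the acyclicity in Proposition~\ref{key}, the functor $RF_{i_1}\cdots RF_{i_l}$ is computed by applying $F_{i_1}\cdots F_{i_l}$ termwise to a bounded below complex of injectives. So it is the derived functor of this composite.

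The natural transformations in (D1) are invertible on $\cC$, because $F_i$ is a coreflector. Those in (D3) are invertible on injectives by Proposition~\ref{key}, since $t*p(\bb_{st})=p(\bb_{st})$. By left exactness they are invertible on all of $\cC$. Applying them termwise gives (D1) and (D3) on $\cD^+(\cC)$. Now use Proposition~\ref{local} and Theorem~\ref{coherence}.

ii) As deriving is fully faithful, it suffices to treat $\cC$. If $u\le w$, the ordered action supplies a morphism.

For uniqueness, let $\phi\colon F_\ba\to F_iF_\bb$ satisfy $(\epsilon_iF_\bb)\circ\phi=0$. For injective $E$, the composite
\[
F_iF_\ba E\xrightarrow{\ \epsilon_i\ }F_\ba E\xrightarrow{\ \phi\ }F_iF_\bb E
\]
has its source in $\cC_i$ and is killed by the counit. So it is zero by adjunction. The first map is surjective by Proposition~\ref{key}, hence $\phi_E=0$. Every module embeds in an injective and $F_iF_\bb$ is left exact, so $\phi=0$. Removing one letter at a time, we see that a morphism $F_w\to F_u$ is determined by its composite with $F_u\to\Id$.

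Finally, suppose there is a morphism $F_w\to F_u$ over $\Id$. Evaluate it on $\K_\lambda$, with $\lambda$ regular dominant. By Proposition~\ref{step} we get a map $H_w(\lambda)\to H_u(\lambda)$ that is non-zero in weight $\lambda$. In the integrable module $H(\lambda)$, a suitable product of divided powers $f_i^{(a)}$ maps the weight space of $\lambda$ onto that of $u\lambda$. The latter survives in $H_u(\lambda)$ by \eqref{extremal}, so it lies in the image of our map. Thus $u\lambda$ is a weight of $H_w(\lambda)$, and $u\le w$ by \eqref{extremal}.

iii) For regular dominant $\lambda$, the weights of $RF_w\K_\lambda\cong F_w\K_\lambda\cong H_w(\lambda)$ determine $w$, by \eqref{extremal}.

iv) This follows from (R1), (R3) and Proposition~\ref{levi}.
\end{proof}

\section{The action on $S^-_{\alpha,\beta}(n,r)$-Mod and its derived category}\label{schur}

We recall the setting of \cite{sy}. For $\alpha,\beta\in\K^*$, let $A(n)$ be the two-parameter quantum matrix bialgebra, with generators $c_{jk}$ and quantum determinant $d$. Let $A(\delta)$ be its quotient by all $c_{jk}$ with $j<k$, and $A[i]$ its quotient by all of these except $c_{i,i+1}$. A subscript $d$ denotes localisation at $d$.

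Put $\cC'=\text{Comod-}A(\delta)_d$. By \cite[Section~5]{sy}, the $A[i]_d$-comodules form a full coreflective subcategory $\cC'_i$, whose coreflector $F'_i$ is the cotensor product with $A[i]_d$ over $A(\delta)_d$.

\begin{proposition}\label{compare}
If $\alpha\beta$ is a square in $\K$, then $\cC'$ is equivalent to the category $\cC$ for the root datum of $\gl_n$ and a suitable $q$, in such a way that $F'_i$ and its counit correspond to $F_i$ and $\epsilon_i$.
\end{proposition}
\begin{proof}
The coalgebras involved, and the maps between them, depend only on $\alpha\beta$; see \cite{dpw} and the proof of \cite[Proposition~5.4]{sy}. So we may assume $\alpha=\beta$. It is well known that then, for $q$ equal to $\alpha$ or $\alpha^{-1}$ according to conventions, there is an isomorphism of Hopf algebras $A(n)_d\cong\cO_I$ taking the $c_{jk}$ to the matrix coefficients of the natural module \cite{du,doty}. Restriction of functions gives compatible homomorphisms $A(\delta)_d\to\cO_\emptyset$ and $A[i]_d\to\cO_i$.

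The first of these is surjective by Proposition~\ref{injectives}, because $\K_\lambda\otimes N(\mu)$ is a quotient of the $\dot U$-module $H(\lambda)\otimes N(\mu)$. Its source and target are graded by pairs of weights. In both, the dimension of a component is the number of ways of writing the difference of the two weights as a sum of positive roots. This follows from the monomial basis of $A(\delta)$ \cite[Theorem~4.2]{sy} and the PBW basis of $U^-$. So the map is bijective, and we may write $\cC'_i\subseteq\cC_i\subseteq\cC=\cC'$.

Let $\lambda$ be dominant. As $H(\lambda)\in\cC'_i$, the surjection $H(\lambda)\to H_{s_i}(\lambda)=F_i\K_\lambda$ factors through the canonical map $F'_i\K_\lambda\to F_i\K_\lambda$. The last two modules both have dimension $\lambda_i-\lambda_{i+1}+1$, by \cite[Lemma~3.1]{donkin} and (R2), so they are isomorphic. By \eqref{tensor}, $F_i(\K_\lambda\otimes N(\mu))\in\cC'_i$. Since $\cC'_i$ is closed under sums, filtered colimits and kernels, Proposition~\ref{injectives} shows that $F_iM\in\cC'_i$ for all $M$. Therefore $\cC'_i=\cC_i$, and the coreflectors agree.
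\end{proof}

\begin{corollary}\label{typeA}
For all $\K$, $\alpha$ and $\beta$, Theorem~\ref{main} holds for $\cC'$ and the functors $F'_i$. The isomorphisms $\tau_{ij}$ of \cite{sy} are those given by the resulting action on $\cC'$.
\end{corollary}
\begin{proof}
Cotensor products and their derived functors commute with extension of the field, and injective comodules remain injective. Hence the assertions of Proposition~\ref{key}, the rank one facts, and the properties of the modules $F_\ba\K_\lambda$ used in the proof of Theorem~\ref{main} can be checked after adjoining $\sqrt{\alpha\beta}$. There they follow from Proposition~\ref{compare}, so that proof applies to $\cC'$.

The $\tau_{ij}$ are composites of iterated comultiplications and their inverses. So they are compatible with the counits, and part ii) of the theorem determines them.
\end{proof}

We now drop the primes. Let $r\ge1$. The \emph{Borel--Schur algebra} $S^-_{\alpha,\beta}(n,r)$ is the dual of the degree $r$ part of $A(\delta)$. Its modules form a full subcategory $\cP$ of $\cC$, which is stable under the $F_i$ by \cite[Section~7]{sy}. The simple objects of $\cP$ are the $\K_\gamma$, where $\gamma$ runs over the set $\Lambda(n,r)$ of $n$-tuples of non-negative integers with sum $r$.

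\begin{proposition}\label{schuraction}
The functors $F_i$ on $\cP$, and their right derived functors computed in $\cP$, extend uniquely to ordered actions of $\hecke(\Sigma_n)$ on $\cP$ and $\cD^b(\cP)$. The functor $\iota\colon\cD^b(\cP)\to\cD^+(\cC)$ intertwines the functors $RF_i$ on the two categories.
\end{proposition}
\begin{proof}
Conditions (D1) and (D3) are inherited by $\cP$. Let $v_{i+1}$ be the $(i+1)$st standard basis vector of $\Z^n$. By \cite[Proposition~4.10 and Theorem~5.1]{sy}, there is an exact sequence
\[
0\to A[i]\otimes\K_{v_{i+1}}\to A[i]\to A(\delta)\to0,
\]
and $R^jF_i\K_{v_{i+1}}=0$ for all $j$. The tensor identity now shows that $A(\delta)$ is $F_i$-acyclic in $\cC$. Hence so is every injective object of $\cP$.

It follows that the derived functors computed in $\cP$ and in $\cC$ agree, compatibly with the counits. By (R1) they preserve bounded complexes. As $\iota$ reflects isomorphisms, (D1) and (D3) pass from $\cD^+(\cC)$ to $\cD^b(\cP)$, and Theorem~\ref{coherence} applies.
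\end{proof}

We keep the notation $F_w$ and $RF_w$ for these actions. To describe their kernel, put
\[
\rho_w(a,b)=\#\{\,j\le a\mid w(j)>b\,\},\qquad w\in\Sigma_n,\quad 0\le a,b\le n.
\]
Write $u\sim_rw$ if $\min(r,\rho_u(a,b))=\min(r,\rho_w(a,b))$ for all $a$ and $b$.

Let $T_i$ act on $\Z^n$ by exchanging $\gamma_i$ and $\gamma_{i+1}$ if $\gamma_i>\gamma_{i+1}$, and fixing $\gamma$ otherwise. For dominant $\lambda$ we have $T_i(x\lambda)=(s_i*x)\lambda$. So the $T_i$ define an action of $\hecke(\Sigma_n)$, and
\begin{equation}\label{sorting}
T_w(x\lambda)=(w*x)\lambda.
\end{equation}

\begin{proposition}\label{ranks}
\begin{enumerate}[i)]
\item We have $u\sim_rw$ if and only if $T_u$ and $T_w$ agree on $\Lambda(n,r)$.
\item Any two elements of a $\sim_r$-class are joined by a sequence in that class whose consecutive terms are comparable in the Bruhat order.
\end{enumerate}
\end{proposition}
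\begin{proof}
i) Identify subsets of $\{1,\dots,n\}$ with their indicator vectors. The operators $T_i$ commute with $\gamma\mapsto\{j\mid\gamma_j\ge c\}$ for every $c\ge1$. For $\gamma\in\Lambda(n,r)$ these sets determine $\gamma$ and have at most $r$ elements, and every non-empty set with at most $r$ elements arises in this way. So $T_u$ and $T_w$ agree on $\Lambda(n,r)$ if and only if they agree on all sets $K$ with $|K|\le r$.

Let $n_b(K)$ be the number of elements of $K$ greater than $b$. By \eqref{sorting}, $\rho_w(a,b)=n_b(T_w\{1,\dots,a\})$. We claim that
\begin{equation}\label{minplus}
n_b(T_wK)=\min_{0\le a\le n}\bigl(\rho_w(a,b)+n_a(K)\bigr).
\end{equation}
This is a version of the min-plus description of the product $*$, see \cite{pflueger}. For $w=1$ the minimum is attained at $a=b$, and the formula holds. For any set $L$ we have
\[
n_b(T_iL)=n_b(L)\quad(b\ne i),\qquad n_i(T_iL)=\min\bigl(n_{i-1}(L),\,n_{i+1}(L)+1\bigr).
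\]
Applying this to $L=T_wK$ and to $L=T_w\{1,\dots,a\}$ gives the formula for $s_i*w$ from the one for $w$.

If $|K|\le r$, the left hand side of \eqref{minplus} is at most $r$. So $T_wK$ depends only on the function $\min(r,\rho_w)$. Conversely, let $k=\min(r,a)$ and $K=\{a-k+1,\dots,a\}$. Then $n_{a'}(K)=\min(k,\max(0,a-a'))$. We have $\rho_w(0,b)=0$ and $\rho_w(a',b)+\max(0,a-a')\ge\rho_w(a,b)$. Hence \eqref{minplus} gives
\[
n_b(T_wK)=\min(k,\rho_w(a,b))=\min(r,\rho_w(a,b)).
\]

ii) Suppose $u\sim_rw$ and $u\ne w$. Let $j$ be the first position at which they differ, and assume by symmetry that $u(j)<w(j)=m$. Then $\rho_w(j,m-1)=\rho_u(j,m-1)+1$, which forces $\rho_u(j,m-1)\ge r$.

Put $k=u^{-1}(m)>j$, and let $u'>u$ be obtained from $u$ by exchanging its values at $j$ and $k$. The functions $\rho_{u'}\ge\rho_u$ differ only for $j\le a<k$ and $u(j)\le b<m$. In that range $\rho_u(a,b)\ge\rho_u(j,m-1)\ge r$. So $u'\sim_ru$. As $u'$ and $w$ agree in the first $j$ positions, we conclude by descending induction on $j$.
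\end{proof}

\begin{theorem}\label{kernel}
For $u,w\in\Sigma_n$ the following are equivalent:
\begin{enumerate}[a)]
\item $RF_u\cong RF_w$ on the bounded derived category of $S^-_{\alpha,\beta}(n,r)$;
\item $F_u\cong F_w$ on $S^-_{\alpha,\beta}(n,r)$-{\rm Mod};
\item $u\sim_rw$.
\end{enumerate}
Each of the two actions is faithful if and only if $r\ge n-1$.
\end{theorem}
\begin{proof}
Taking $H^0$ shows that a) implies b).

Assume b). For a partition $\lambda\in\Lambda(n,r)$ and $x\in\Sigma_n$, evaluation on $F_x\K_\lambda$ gives $F_{u*x}\K_\lambda\cong F_{w*x}\K_\lambda$. By \eqref{extremal}, the weights of $F_y\K_\lambda$ determine $y\lambda$. So $(u*x)\lambda=(w*x)\lambda$, and c) follows from \eqref{sorting} and Proposition~\ref{ranks}~i).

Assume c). By Proposition~\ref{ranks}~ii) we may suppose $u\le w$. The ordered action then gives a morphism $\theta\colon RF_w\to RF_u$, and we show that it is invertible.

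Let $\lambda\in\Lambda(n,r)$ be a partition, and $z$ the longest element of its stabiliser. By (R2), $RF_z\K_\lambda\cong\K_\lambda$. So $\theta$, evaluated on $RF_x\K_\lambda$, is identified with the value on $\K_\lambda$ of the morphism
\[
RF_{w*x*z}\to RF_{u*x*z}
\]
given by the ordered action. Since $(u*x)\lambda=(w*x)\lambda$, both indices are the longest element of the same coset of the stabiliser. Hence this morphism is the identity. Thus $\theta$ is invertible on the subcategory $\mathcal{T}$ generated by the objects $RF_x\K_\lambda$ under shifts and cones. Note that $\mathcal{T}$ is stable under every $RF_i$.

We claim that $\K_\gamma\in\mathcal{T}$ for all $\gamma\in\Lambda(n,r)$, and use descending induction in the lexicographic order. The claim is clear for partitions. Otherwise, choose $i$ with $\gamma_i<\gamma_{i+1}$. Then $\K_{s_i\gamma}\in\mathcal{T}$, so $RF_i\K_{s_i\gamma}\in\mathcal{T}$. By (R2), this is a module with composition factors $\K_{\gamma+j\alpha_i}$, $0\le j\le\gamma_{i+1}-\gamma_i$, each occurring once. Those with $j>0$ lie in $\mathcal{T}$ by induction, and so $\K_\gamma\in\mathcal{T}$.

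Every object of $\cP$ has a finite filtration by direct sums of simple modules, and both functors commute with direct sums of modules. So $\theta$ is invertible on $\cD^b(\cP)$, which proves a).

Finally, $\rho_w(a,b)$ does not depend on $w$ if $a=n$ or $b=0$, and it is at most $n-1$ otherwise. As $\rho_w$ determines $w$, the relation $\sim_r$ is equality for $r\ge n-1$. For the longest element $w_0$, the functions $\rho_{w_0}$ and $\rho_{w_0s_{n-1}}$ differ only at $(n-1,1)$, where their values are $n-1$ and $n-2$. So $w_0\sim_rw_0s_{n-1}$ for $r\le n-2$.
\end{proof}

\section{Examples}\label{examples}

We first show that both orders of each pair are needed in (D3). View the chain $0<1<2$ as a category. Let $F_s$ send $1$ to $0$, let $F_t$ send $2$ to $1$, and let each fix the other two objects. Both are idempotent comonads. The functor $F_sF_t$ is constant with value $0$, while $F_tF_s(2)=1$. So for $m_{st}=2$ condition (D3) holds for $(s,t)$ but fails for $(t,s)$, and $F_s$ and $F_t$ do not commute.

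Next, let $n=r=2$. Here $F_1\K_{(0,2)}=0$ and $R^1F_1\K_{(0,2)}\cong\K_{(1,1)}$, in agreement with $\pi_1(x_2^2)=-x_1x_2$. The sign shows that the action on $\cP$ cannot induce the Demazure operators on the Grothendieck group. The action on $\cD^b(\cP)$ does induce them, by Theorem~\ref{main} and Proposition~\ref{schuraction}.

For $r=1$, the class of $w$ under $\sim_r$ records the numbers $\max\{w(1),\dots,w(a)\}$. So the quotient of $\hecke(\Sigma_n)$ that acts faithfully is the Catalan monoid \cite{ms}, which was categorified by other functors in \cite{gm}. As $r$ grows, the quotients of Theorem~\ref{kernel} interpolate between the Catalan monoid and the Hecke monoid.

For $n=3$, we get $F_2F_1\cong F_2F_1F_2$ on $S^-_{\alpha,\beta}(3,1)$-modules. For $r=2$ these functors differ: they send $\K_{(1,1,0)}$ to modules of dimensions $2$ and $3$, the ones computed in \cite[Section~8]{sy}. For $n=4$ and $r=2$, truncation affects only the non-constant value $\rho_w(3,1)$. In one-line notation, the only classes with more than one element are $\{3412,3421\}$ and $\{4312,4321\}$. Thus the functors $F_w$ on $S^-_{\alpha,\beta}(4,r)$-Mod fall into $14$, $22$ and $24$ isomorphism classes for $r=1$, $r=2$ and $r\ge3$, respectively.

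\end{document}
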